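\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\LAS}{\textsc{Las}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{\textbf{On the Integrality Gaps of the $0/1$ Lasserre Hierarchy\\ at Level $n-1$: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lasserre/Sum-of-Squares (SoS) hierarchy solves every $0/1$ problem in $n$ variables at level $n$. Kurpisz, Lepp\"anen and Mastrolilli determined the integer linear programs and the unconstrained polynomial problems that it fails to solve one level earlier. Their proof locates the eigenvalues of a rank one perturbation of a diagonal matrix.

We give a short and self-contained proof of their characterization. It needs no eigenvalues or determinants, and rests on two substitutions into one quadratic identity.
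\end{abstract}

\section{Introduction}

The hierarchy of Lasserre~\cite{Lasserre01} and Parrilo~\cite{Parrilo00} attaches to a polynomial optimization problem a sequence of semidefinite relaxations, indexed by a \emph{level}. For a problem in $n$ binary variables the relaxation at level $n$ is exact (see Laurent~\cite{Laurent03}). A problem that is still unsolved at level $n-1$ is therefore as hard for the hierarchy as a $0/1$ problem can be.

Lower bounds that are linear in $n$ go back to Grigoriev~\cite{Grigoriev01}, and Cheung~\cite{Cheung07} found a \textsc{Min Knapsack} instance that needs all $n$ levels. Kurpisz, Lepp\"anen and Mastrolilli~\cite{KLM} then gave necessary and sufficient conditions for an integrality gap at level $n-1$. These show that every non-redundant constraint of such a problem removes exactly one vertex of the hypercube, and that in the absence of constraints the objective function has degree $n$.

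Au and Tun\c{c}el~\cite{AT} used ideas close to those of~\cite{KLM} to study level $n-1$ for two families of polytopes. Kurpisz, Slot and Zaytsev~\cite{KSZ} recently bounded the number of levels needed for unweighted \textsc{Min Knapsack} as a function of the right-hand side. For unconstrained problems of degree $r$, Sakaue, Takeda, Kim and Ito~\cite{STKI} proved that level $\lceil (n+r-1)/2\rceil$ is exact, which contains the statement on degrees above.

The difficulty in~\cite{KLM}, whose proof is the only one we know of the general characterization, is to decide when the $(n-1)$-moment matrix is positive semidefinite (PSD). The matrix is first brought to the almost diagonal form of~\cite{Mastrolilli13} by means of the M\"obius matrix. Its characteristic polynomial is then expanded through the adjugate, in three cases. Finally the negative roots are located, in three more cases, from the graph of a rational function.

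\paragraph{Our results.}
We reprove the main theorem of~\cite{KLM} in full (Theorem~\ref{th:main}) without any of these three steps. On the hypercube, the polynomials of degree less than $n$ are the functions whose alternating sum is zero. So the $(n-1)$-moment matrix is a diagonal quadratic form restricted to a hyperplane (Lemma~\ref{lem:hyperplane}). On this hyperplane we complete the squares, and at most one of them has a negative coefficient. Making that square vanish gives one direction of the PSD criterion, and making all the others vanish gives the converse (Lemma~\ref{lem:psd}).

The proof of the main theorem is complete at the end of Section~\ref{sec:linear} and uses no outside result. We then recover the two examples of~\cite{KLM} and its two theorems on unconstrained problems. For the theorem on degrees, a single shift of weights replaces the two symmetrization lemmas used there.

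The ingredients have precedents. Writing moment matrices in terms of weights on the vertices is standard~\cite{Laurent03,Mastrolilli13}. The alternating sum is the top Fourier coefficient, which~\cite{KLM} applies to the objective function but not to the moment matrix. The closest earlier argument comes from real algebraic geometry. Blekherman~\cite[Section~6]{Blekherman12} studied ternary sextics and quaternary quartics through diagonal forms that are PSD on the hyperplane of a Cayley--Bacharach relation. The single negative coefficient and the sum of reciprocals already appear there, and a version based on the Cauchy--Schwarz inequality is in~\cite[Section~3]{BSV}. As a fact about diagonal forms, Lemma~\ref{lem:psd} is thus known. Our contribution is to recognize level $n-1$ of the $0/1$ hierarchy as an instance of it, and to arrange the short proofs that result.

\section{The Lasserre Relaxation}\label{sec:def}

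We keep the notation of~\cite{KLM}. The problems under study have the form
\begin{equation}\label{eq:problem}
\mathbb{P}:\quad \min\{f(x)\mid x\in\{0,1\}^n,\ g_\ell(x)\ge 0 \text{ for } \ell\in[m]\},
\end{equation}
with $f$ multilinear and every $g_\ell$ of degree at most one. If $f$ is linear too, $\mathbb{P}$ is a \emph{$0/1$ integer linear program}. We write $f^*$ for the optimum, with $f^*=+\infty$ if no vertex is feasible.

\paragraph{Moments and weights.}
Let $N=\{1,\dots,n\}$, let $\PS(N)$ be its power set, and let $\PS_t(N)$ consist of the subsets of size at most $t$. For $I\subseteq N$, the vertex with support $I$ is $x_I$, and $\pi_I$ is the monomial $\prod_{i\in I}x_i$. We identify a multilinear polynomial $p=\sum_I p_I\pi_I$ with its vector of coefficients. Unless a range is shown, sums run over all subsets of $N$.

The \emph{$t$-moment matrix} of a vector $w$ is $M_t(w)=(w_{I\cup J})_{I,J\in\PS_t(N)}$. For $g(x)=g_0+\sum_{i=1}^n g_ix_i$, the vector $g*y$ has entries $(g*y)_I=g_0y_I+\sum_{i=1}^n g_iy_{I\cup\{i\}}$.

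\begin{definition}
Put $d=1$ if $m\ge1$ and $d=0$ if $m=0$. The relaxation $\LAS_t(\mathbb{P})$ minimizes $\sum_I f_Iy_I$ over the vectors $y\in\R^{\PS_{2t+2d}(N)}$ with
\[
y_\varnothing=1,\qquad M_{t+d}(y)\succeq0,\qquad M_t(g_\ell*y)\succeq0\quad\text{for }\ell\in[m].
\]
It has an \emph{integrality gap} if some feasible $y$ has value less than $f^*$.
\end{definition}

When $m=0$ we assume $n\ge2$, since otherwise level $n-1$ has no variable for $x_1$. At level $n-1$ the vector $y$ is then always indexed by all of $\PS(N)$.

The \emph{weights} $w^N_J$ of $w\in\R^{\PS(N)}$ are the unique solution of the unitriangular system
\[
w_I=\sum_{J\supseteq I}w_J^N=\sum_J w_J^N\,\pi_I(x_J)\qquad (I\subseteq N).
\]
In particular $y_\varnothing=\sum_Jy_J^N$. Since $\pi_I\pi_J=\pi_{I\cup J}$ on the hypercube, linearity gives
\begin{align}
\sum_I f_Iy_I&=\sum_J y_J^N f(x_J),\label{eq:obj}\\
p^\top M_t(w)\,p&=\sum_J w_J^N\,p(x_J)^2\qquad\text{for }\deg p\le t,\label{eq:form}
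\end{align}
and also $(g*y)_I=\sum_J y_J^N g(x_J)\pi_I(x_J)$. The last equation says that
\begin{equation}\label{eq:shift}
(g*y)^N_J=g(x_J)\,y_J^N .
\end{equation}
A multilinear polynomial can take arbitrary values on the hypercube, and is recovered from them by
\begin{equation}\label{eq:interp}
p(x)=\sum_I p(x_I)\prod_{i\in I}x_i\prod_{i\notin I}(1-x_i).
\end{equation}
So by~\eqref{eq:form}, $M_n(w)\succeq0$ if and only if all the weights of $w$ are nonnegative.

\section{The Moment Matrix at Level $n-1$}

In this section we describe $M_{n-1}(w)$ as a quadratic form and then decide when it is PSD.

\begin{lemma}\label{lem:hyperplane}
$M_{n-1}(w)\succeq0$ if and only if $\sum_I w_I^Nu_I^2\ge0$ for all $u\in\R^{\PS(N)}$ with $\sum_Iu_I=0$.
\end{lemma}
\begin{proof}
The coefficient of $x_1\cdots x_n$ in~\eqref{eq:interp} is $(-1)^n\sum_I(-1)^{|I|}p(x_I)$. Hence
\begin{equation}\label{eq:parity}
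\deg p\le n-1\iff\sum_I(-1)^{|I|}p(x_I)=0 .
\end{equation}
Substitute $u_I=(-1)^{|I|}p(x_I)$ in~\eqref{eq:form}.
\end{proof}

\subsection{A test for positive semidefiniteness}

If no weight is negative, the matrix is PSD by~\eqref{eq:form}. The next lemma settles the remaining case.

\begin{lemma}\label{lem:psd}
Suppose that $w_K^N<0$ for some $K\subseteq N$. Then $M_{n-1}(w)\succeq0$ if and only if
\[
w_J^N>0\ \text{ for all } J\ne K\qquad\text{and}\qquad\sum_I\frac1{w_I^N}\le0 .
\]
\end{lemma}
\begin{proof}
Write $a_I=w_I^N$ and $Q(u)=\sum_Ia_Iu_I^2$. If the matrix is PSD, then Lemma~\ref{lem:hyperplane} with $u_J=1$, $u_K=-1$ and zeros elsewhere gives
\begin{equation}\label{eq:pair}
a_J\ge -a_K>0\qquad\text{for all }J\ne K.
\end{equation}
So in both directions we may assume that $a_J>0$ for $J\ne K$. Put $s=\sum_I1/a_I$. For real $\tau$ and $\sum_Iu_I=0$, the cross terms cancel when we expand the squares in
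\begin{equation}\label{eq:identity}
\sum_I\frac{(a_Iu_I-\tau)^2}{a_I}=Q(u)+\tau^2s .
\end{equation}
On the left, the term $I=K$ is nonpositive and the others are nonnegative.

Suppose that $s\le0$. Given $u$ with sum zero, take $\tau=a_Ku_K$. The term $I=K$ vanishes, so $Q(u)\ge-\tau^2s\ge0$, and the matrix is PSD.

Suppose that the matrix is PSD. Take $\tau=1$ and $u_J=1/a_J$ for $J\neq K$, and choose $u_K$ to make the sum of $u$ zero. All terms except $I=K$ vanish, so $s\le-Q(u)\le0$.
\end{proof}

\section{Integrality gaps at level $n-1$}

We now apply Lemma~\ref{lem:psd}, first to the constraints of an integer linear program and then to the moment matrix of an unconstrained problem.

\subsection{Linearly constrained problems}\label{sec:linear}

A constraint is \emph{redundant} if it holds at every vertex. As in~\cite{KLM}, we assume that $\mathbb{P}$ has no redundant constraint.

\begin{theorem}[Kurpisz, Lepp\"anen and Mastrolilli~\cite{KLM}]\label{th:main}
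Let $\mathbb{P}$ be a $0/1$ integer linear program. Then $\LAS_{n-1}(\mathbb{P})$ has an integrality gap if and only if there are numbers $y_I^N$, $I\subseteq N$, and sets $K_1,\dots,K_m\subseteq N$ with
\begin{align}
y_I^N&>0&&\text{for all }I\subseteq N,\label{c:pos}\\
\sum_Iy_I^N&=1,\label{c:sum}\\
g_\ell(x_{K_\ell})\,y_{K_\ell}^N&<0&&\text{for all }\ell\in[m],\label{c:neg}\\
g_\ell(x_J)\,y_J^N&>0&&\text{for all }\ell\in[m]\text{ and }J\ne K_\ell,\label{c:rest}\\
\sum_I\frac1{g_\ell(x_I)\,y_I^N}&\le0&&\text{for all }\ell\in[m],\label{c:recip}\\
\sum_Iy_I^Nf(x_I)&<f^*.\label{c:gap}
\end{align}
These conditions describe exactly the weights of the feasible solutions of value less than $f^*$.
\end{theorem}
\begin{proof}
Let $m\ge1$. By Section~\ref{sec:def}, $y$ is feasible when its weights form a probability distribution and every $M_{n-1}(g_\ell*y)$ is PSD. Its value is the left side of~\eqref{c:gap}, and the weights of $g_\ell*y$ are the numbers $g_\ell(x_I)y_I^N$. So by Lemma~\ref{lem:psd}, conditions \eqref{c:pos}--\eqref{c:gap} give a feasible solution of value less than $f^*$.

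Conversely, let $y$ be such a solution. Then \eqref{c:sum} and~\eqref{c:gap} hold, and the distribution must put positive weight on a vertex that violates some constraint $g\ge0$. Thus $g*y$ has a negative weight. By Lemma~\ref{lem:psd} none of its weights $g(x_I)y_I^N$ is zero, which proves~\eqref{c:pos}. Every constraint $g_\ell\ge0$ fails at some vertex $x_{K_\ell}$, since it is not redundant. This gives~\eqref{c:neg}, and Lemma~\ref{lem:psd} gives \eqref{c:rest} and~\eqref{c:recip}.

If $m=0$, both sides of the equivalence are false. Conditions \eqref{c:pos} and~\eqref{c:sum} contradict~\eqref{c:gap}. Testing $M_{n-1}(y)\succeq0$ on $p=x_i$ and $p=1-x_i$ gives $0\le y_{\{i\}}\le1$, so a linear objective has no gap.
\end{proof}

\begin{definition}[\cite{KLM}]
A constraint $g(x)\ge0$ is \emph{Single Vertex Cutting} (SVC) if $g$ is negative at one vertex of the hypercube and positive at all the others.
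\end{definition}

\begin{corollary}[\cite{KLM}]
If a problem of the form~\eqref{eq:problem} has an integrality gap at level $n-1$, then all its constraints are SVC.
\end{corollary}
\begin{proof}
For $m\ge1$ the proof above does not use the linearity of $f$. Combine \eqref{c:pos}, \eqref{c:neg} and~\eqref{c:rest}.
\end{proof}

\subsection{Two examples with SVC constraints}

Both examples are taken from~\cite{KLM}, and both are studied further in~\cite{AT}.

\subsubsection{The gap for \textsc{Min Knapsack}}

For $P>1$, consider the problem $\min\{\sum_{i=1}^nx_i\mid\sum_{i=1}^nx_i\ge1/P,\ x\in\{0,1\}^n\}$. Here $f^*=1$. Let $k$ be the ratio of $f^*$ to the optimum at level $n-1$, and let $R=(2^n-1)^2$.

\begin{corollary}
We have $P/R\le k\le P/R+1$. In particular, $P=\Theta(k)\cdot2^{2n}$ whenever $k\ge2$.
\end{corollary}
\begin{proof}
Put $b=1/P$ and $z_I=(|I|-b)y_I^N$. Choose positive weights of sum one such that $z_I=(2^n-1)\,b\,y_\varnothing^N$ for all $I\ne\varnothing$. Then $\sum_I1/z_I=0$, so $y$ is feasible by Lemma~\ref{lem:psd}. Its value is $Rb\,y_\varnothing^N+b(1-y_\varnothing^N)\le Rb$, and hence $k\ge P/R$.

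For the upper bound we follow~\cite{KLM}. A feasible solution of value $v<1$ has $y_\varnothing^N\ge1-v$ and $\sum_{I\ne\varnothing}z_I\le v$. The inequality between the arithmetic and harmonic means and~\eqref{c:recip} give
\[
\frac Rv\le\sum_{I\ne\varnothing}\frac1{z_I}\le\frac P{y_\varnothing^N}\le\frac P{1-v},
\]
so $1/v\le P/R+1$.
\end{proof}

\subsubsection{A polytope without integer points}

For $0<b<1$, impose the $2^n$ constraints
\[
g_S(x)=\sum_{i\in S}(1-x_i)+\sum_{i\notin S}x_i-b\ge0\qquad(S\subseteq N).
\]
Since $g_S(x_I)=|S\triangle I|-b$, each constraint is SVC and no vertex is feasible. Level $n-1$ is nevertheless feasible exactly when
\[
\sigma:=\sum_{j=0}^n\binom nj\frac1{j-b}\le0,
\]
which holds for example at $b=2^{-n-1}$. Indeed, for uniform weights the left side of~\eqref{c:recip} is $2^n\sigma$. Conversely, adding~\eqref{c:recip} over all $S$ gives $\sigma\sum_I1/y_I^N\le0$.

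\subsection{Problems without constraints}

We finish with the case $m=0$, where $f$ may have any degree. A vector $y$ is now feasible when its weights have sum one and $M_{n-1}(y)\succeq0$.

\begin{theorem}[\cite{KLM}]\label{th:unconstrained}
An unconstrained problem has an integrality gap at level $n-1$ if and only if there are numbers $y_I^N$ that satisfy \eqref{c:sum} and~\eqref{c:gap} and, for some $K\subseteq N$,
\[
y_K^N<0,\qquad y_J^N>0\ \text{ for all }J\ne K,\qquad\sum_I\frac1{y_I^N}\le0 .
\]
\end{theorem}
\begin{proof}
Conditions \eqref{c:sum} and~\eqref{c:gap} force some weight to be negative. Apply Lemma~\ref{lem:psd} to $w=y$.
\end{proof}

\begin{theorem}[\cite{KLM}]
If an unconstrained problem has an integrality gap at level $n-1$, then its objective function has degree $n$.
\end{theorem}
\begin{proof}
Let $y$ be feasible with value less than $f^*$, so that $y_K^N<0$ for some $K$. Put
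\[
\mu_I=y_I^N-(-1)^{|I|+|K|}\,y_K^N\qquad(I\subseteq N).
\]
Then $\mu_K=0$, and $\mu_J\ge0$ for $J\ne K$ by~\eqref{eq:pair}. If $\deg f<n$, then~\eqref{eq:parity} applied to $1$ and to $f$ gives $\sum_I\mu_I=1$ and $\sum_I\mu_If(x_I)=\sum_Iy_I^Nf(x_I)<f^*$. This is impossible, because an average of values of $f$ is at least $f^*$.
\end{proof}

In degree $n$ a gap can occur, as~\cite{KLM} points out for the indicator $f=\prod_{i=1}^n(1-x_i)$ of the origin. With $R=(2^n-1)^2$ as above, take $y_\varnothing^N=-1/(R-1)$ and let the other weights be equal, with total sum one. The reciprocals add up to zero and the value is $-1/(R-1)<0=f^*$, so Theorem~\ref{th:unconstrained} applies.

\end{document}
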